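\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsfonts, mathrsfs}

\newcommand{\oR}{{\mathbb R}}
\newcommand{\oH}{{\mathbb H}}
\newcommand{\oC}{{\mathbb C}}
\newcommand{\oZ}{{\mathbb Z}}
\newcommand{\mA}{{\mathscr A}}
\newcommand{\mK}{{\mathscr K}}
\newcommand{\jj}{{\mathbf j}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf A short derivation of the charge-monopole star product\\ and of its Kontsevich form}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Soloviev's theorem that the complex and quaternionic quantizations of a charge in a monopole field induce the same star product for every operator ordering, and of his formula for its integral kernel. With its natural complex structure, the quaternionic line bundle is a rank-two complex bundle whose curvature is a multiple of the identity. Both quantizations are therefore instances of one construction, and the theorem follows by composing two integral operators. We also show that the product for the symmetric ordering equals the Kontsevich product to all orders in $\hbar$, which contains Soloviev's third-order comparison. This needs one elementary integral and no table of graph weights.
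\end{abstract}

\noindent PACS numbers: 14.80.Hv, 03.65.Ca, 03.65.Vf

\section{\large Introduction}

Our aim is to simplify the proof of the main results of Soloviev~\cite{S18} on the quantization of a charged particle moving around a Dirac monopole. The states of this system can be taken to be sections of a nontrivial complex line bundle, following Wu and Yang~\cite{WY}. For the lowest monopole strength they can also be taken to be quaternion-valued functions, following Emch and Jadczyk~\cite{EJ}. A Weyl correspondence in the second setting was studied in~\cite{CGLMV,S16}. The central result of~\cite{S18}, Theorem~3 there, says that the two settings give the same star product for every ordering and specifies its integral kernel. That paper then expands the product through order $\hbar^3$ and finds that, for the symmetric ordering, it agrees with Kontsevich's formula~\cite{K}.

The proof in~\cite{S18} maps the Hopf bundle into a trivial $SU(2)$-bundle, gauge-transforms the image connection, and conjugates its holonomy to obtain the quaternionic multiplier. It then forms an operator-valued twisted convolution. Converting this into a function requires a lemma on symbols, and also a quaternionic version of that lemma, for which the reader is sent to~\cite{S16}. None of these steps is needed below. We do not compare the two bundles at all. We observe that they satisfy the same curvature equation, and we compute the star product once, from that equation alone.

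The ingredients have a history. Emch and Jadczyk~\cite{EJ} found the parallel complex structure and the curvature of their connection. They noted that the model reduces to a complex one on a line subbundle, and they stated the flux formula for the multiplier that is proved in~\cite{S18}. We keep the whole rank-two bundle instead of reducing it. Operator kernels containing a straight-line phase, and products containing the flux through a triangle, are standard when a global vector potential exists~\cite{M,KO,MP}. Section~4 is that calculation with parallel transport in place of the phase.

As for Kontsevich's formula, the graphs that survive for a magnetic Poisson structure were described by Sugimoto, Onoda, and Nagaosa~\cite{SON}. Integrals of the type in our Lemma~3, and the factorization of graph sums, appear in Kathotia's work on linear Poisson structures~\cite{Ka}. For a field linear in the coordinates, the graphs were summed by Mylonas, Schupp, and Szabo~\cite{MSS}. Our addition is that the upper half-plane in Kontsevich's weights parametrizes the triangle through which the flux is taken. We do not know of an earlier proof of the resulting identity to all orders.

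Section~2 describes the two representations and their common curvature. Section~3 treats parallel transport and the quantization maps. The main theorem is proved in Sec.~4. In Sec.~5 we read off the expansion in $\hbar$, and in Sec.~6 we sum the Kontsevich graphs. Section~7 is a brief conclusion. No result of~\cite{S18} is assumed.

\section{\large Two representations with the same curvature}

The configuration space is $\dot\oR^3=\oR^3\setminus\{0\}$, and the Poisson matrix in the coordinates $(x,p)$ is
\begin{equation}
\mathcal P=\begin{pmatrix}0&I\\-I&\beta(x)\end{pmatrix},\qquad
\beta_{kl}(x)=\kappa\,\epsilon_{klm}\frac{x^m}{|x|^3}.
\label{P}
\end{equation}
Here $\kappa=n\hbar/2$, $n\in\oZ$, is the product of the electric and magnetic charges. We also write $\beta$ for the closed form $\frac12\beta_{kl}\,dx^k\wedge dx^l$.

The complex representation uses the Hermitian line bundle $E_n$ over $\dot\oR^3$. Its unitary connection is locally $\nabla=d-iA/\hbar$ with $dA=\beta$, so that
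\begin{equation}
[\nabla_k,\nabla_l]=-\frac{i}{\hbar}\,\beta_{kl}.
\label{curv}
\end{equation}

The quaternionic representation is defined for $n=1$ and acts on $L^2(\oR^3,\oH)$. Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the imaginary units and put $\jj(x)=x^k\mathbf e_k/|x|$. The Emch--Jadczyk connection is
\begin{equation}
\nabla_k=\partial_k+\frac12\epsilon_{lmk}\frac{x^l}{|x|^2}\mathbf e_m
=\partial_k-\frac12\,\jj\,\partial_k\jj,
\label{EJ}
\end{equation}
with quaternions acting from the left. It preserves the norm because its potential is imaginary. Since $\jj^2=-1$, the quaternion $\jj$ anticommutes with each $\partial_k\jj$, and hence
\begin{equation}
[\nabla_k,\jj]=0,\qquad
[\nabla_k,\nabla_l]=-\frac14[\partial_k\jj,\partial_l\jj]
=-\frac12\epsilon_{klm}\frac{x^m}{|x|^3}\,\jj=-\frac{\jj}{\hbar}\,\beta_{kl}.
\label{EJcurv}
\end{equation}
By rotational covariance, it suffices to evaluate $[\partial_k\jj,\partial_l\jj]$ at $x=(0,0,r)$, where $\jj=\mathbf e_3$ and $(\partial_1\jj,\partial_2\jj,\partial_3\jj)=(\mathbf e_1/r,\mathbf e_2/r,0)$.

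Now {\it define multiplication by $i$ in the fiber over $x$ to be left multiplication by $\jj(x)$}. This makes $\dot\oR^3\times\oH$ a Hermitian complex bundle of rank two. The first relation in~\eqref{EJcurv} says that $\nabla$ is complex linear, and the second is exactly~\eqref{curv}.

From here on, $E$ is any Hermitian complex vector bundle over $\dot\oR^3$, of positive rank, with a unitary connection satisfying~\eqref{curv}. This covers both representations.

\section{\large Parallel transport and the quantization maps}

Let $\tau(x,y)\colon E_y\to E_x$ be parallel transport along the segment from $y$ to $x$. It is defined and unitary whenever this segment misses the origin. Let $\triangle(x;a,b)$ be the oriented triangle with successive vertices $x$, $x+a$, $x+a+b$, and set
\begin{equation}
m(x;a,b)=\exp\Bigl\{-\frac{i}{\hbar}\int_{\triangle(x;a,b)}\beta\Bigr\}.
\label{m}
\end{equation}

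\medskip
{\bf Lemma~1.} {\it If $\triangle(x;a,b)$ misses the origin, then
\begin{equation}
\tau(x,x+a)\,\tau(x+a,x+a+b)=m(x;a,b)\,\tau(x,x+a+b).
\label{hol}
\end{equation}

Proof.} Take a convex open neighborhood of the triangle in $\dot\oR^3$ and write $\beta=dA$ there. By~\eqref{curv}, the connection $\nabla+iA/\hbar$ is flat on this neighborhood, so it has a parallel frame. In that frame $\nabla=d-iA/\hbar$, and $\tau(x,y)$ is the scalar $\exp\{-\frac{i}{\hbar}\int_x^yA\}$. Stokes' theorem gives~\eqref{hol}. $\square$

\medskip
For given $a$ and $b$, the excluded points $x$ form a null set. In the quaternionic case, where $i$ acts as $\jj(x)$, Lemma~1 is Theorem~1 of~\cite{S18}.

Let $Q$ be the position operator on $L^2(E)$, let $P=-i\hbar\nabla$, and let $\alpha$ be any real $3\times3$ matrix. The quantization map with ordering $\alpha$ is
\begin{equation}
\mathcal O_\alpha(f)=\frac1{(2\pi)^3}\int du\,dv\,\tilde f(u,v)\,T_\alpha(u,v),\qquad
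T_\alpha(u,v)=e^{i(u\cdot P+v\cdot Q)}e^{i\hbar v\cdot(\alpha-\frac12I)u},
\label{O}
\end{equation}
where $\tilde f(u,v)=(2\pi)^{-3}\int dx\,dp\,f(x,p)e^{-i(u\cdot p+v\cdot x)}$ is assumed integrable. For $E=E_n$ this is the complex map~(5.8) of~\cite{S18}. The quaternionic map~(6.9) of~\cite{S18} is defined by substituting multiplication by $\jj$ for every $i$, including those in $P$ and in $f=\Re f+i\Im f$. It is therefore literally~\eqref{O} for the rank-two bundle of Sec.~2.

The group generated by $i(u\cdot P+v\cdot Q)=\hbar u\cdot\nabla+iv\cdot Q$ sends $\Psi$ at time $t$ to
$e^{iv\cdot(tx+t^2\hbar u/2)}\tau(x,x+t\hbar u)\Psi(x+t\hbar u)$. Thus
\[
\bigl(T_\alpha(u,v)\Psi\bigr)(x)=e^{iv\cdot(x+\hbar\alpha u)}\,\tau(x,x+\hbar u)\Psi(x+\hbar u).
\]
Put $a=\hbar u$ in~\eqref{O} and integrate over $v$. With
\begin{equation}
\hat f(x,a)=\frac1{(2\pi\hbar)^3}\int dv\,\tilde f(a/\hbar,v)e^{iv\cdot x},
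\label{hat}
\end{equation}
we get
\begin{gather}
f(x,p)=\int da\,\hat f(x,a)\,e^{ia\cdot p/\hbar},\label{sym}\\
\bigl(\mathcal O_\alpha(f)\Psi\bigr)(x)=\int da\,\hat f(x+\alpha a,a)\,\tau(x,x+a)\Psi(x+a).\label{ker}
\end{gather}

Let $\mA$ be the class of functions~\eqref{sym} with $\hat f$ measurable and $|\hat f(x,a)|\le F(a)$ for some $F\in L^1(\oR^3)$. Functions equal almost everywhere are identified. By~\eqref{hat}, $\mA$ contains every $f$ with integrable $\tilde f$. Formula~\eqref{ker} extends $\mathcal O_\alpha$ to $\mA$, with $\|\mathcal O_\alpha(f)\|\le\|F\|_1$. This map is injective, because an integral operator determines its kernel almost everywhere and $\tau$ is invertible.

\section{\large Composition of operators and the star product}

Let $f,g\in\mA$, with majorants $F$ and $G$. Applying~\eqref{ker} twice and using Lemma~1 gives
\begin{multline*}
\bigl(\mathcal O_\alpha(f)\mathcal O_\alpha(g)\Psi\bigr)(y)=\int da\,db\;\hat f(y+\alpha a,a)\,\hat g(y+a+\alpha b,b)\,m(y;a,b)\\
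\times\tau(y,y+a+b)\Psi(y+a+b).
\end{multline*}
The integral converges absolutely for almost all $y$, since $\int da\,db\,F(a)G(b)|\Psi(y+a+b)|$ is square integrable in $y$. With $c=a+b$ as the outer integration variable, it again has the form~\eqref{ker}. Setting $x=y+\alpha c$, we see that it equals $(\mathcal O_\alpha(h)\Psi)(y)$, where
\[
\hat h(x,c)=\int_{a+b=c}da\;\hat f(x-\alpha b,a)\,\hat g(x+(I-\alpha)a,b)\,m(x-\alpha c;a,b).
\]
Since $|\hat h|\le F*G$, we have $h\in\mA$. By~\eqref{sym}, the product $f\star_\alpha g=h$ is
\begin{multline}
(f\star_\alpha g)(x,p)=\int da\,db\;\hat f(x-\alpha b,a)\,\hat g(x+(I-\alpha)a,b)\\
\times m\bigl(x-\alpha(a+b);a,b\bigr)\,e^{i(a+b)\cdot p/\hbar}.
\label{star}
\end{multline}
The bundle $E$ does not appear in this formula.

To obtain the integral kernel, suppose that $f$ and $g$ are also integrable and that $\alpha$ and $I-\alpha$ are invertible. Insert
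\begin{equation}
\hat f(x',a)=\int\frac{dp'}{(2\pi\hbar)^3}f(x',p')e^{-ia\cdot p'/\hbar},\qquad
\hat g(x'',b)=\int\frac{dp''}{(2\pi\hbar)^3}g(x'',p'')e^{-ib\cdot p''/\hbar}
\label{inv}
\end{equation}
into~\eqref{star}, and take $x'=x-\alpha b$ and $x''=x+(I-\alpha)a$ as integration variables. Then
\[
a=(I-\alpha)^{-1}(x''-x),\qquad b=\alpha^{-1}(x-x'),\qquad da\,db=\frac{dx'\,dx''}{|\det(\alpha(I-\alpha))|},
\]
and the phase is $\exp\{\frac i\hbar[a\cdot(p-p')+b\cdot(p-p'')]\}$. The triangle in~\eqref{star} has vertices $\bar x=x-\alpha(a+b)$, $\bar x'=\bar x+a$, and $\bar x''=\bar x+a+b$. We have proved the main theorem.

\medskip
{\bf Theorem~2.} {\it For every real matrix $\alpha$ and all $f,g\in\mA$, the function~\eqref{star} is the unique element of $\mA$ such that
$\mathcal O_\alpha(f)\mathcal O_\alpha(g)=\mathcal O_\alpha(f\star_\alpha g)$. It is the same for all bundles satisfying~\eqref{curv}. In particular, the complex and quaternionic quantization maps induce the same star product.

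If $\det(\alpha(I-\alpha))\ne0$ and $f,g\in\mA$ are integrable, then
\[
(f\star_\alpha g)(x,p)=\int dx'dp'dx''dp''\;K_\alpha K_\alpha^{\rm magn}\,f(x',p')\,g(x'',p''),
\]
where
\begin{gather*}
K_\alpha=\frac{\exp\bigl\{\frac i\hbar\bigl[(p-p'')\cdot\alpha^{-1}(x-x')-(p-p')\cdot(I-\alpha)^{-1}(x-x'')\bigr]\bigr\}}{(2\pi\hbar)^6\,|\det(\alpha(I-\alpha))|},\\
K_\alpha^{\rm magn}=\exp\Bigl\{-\frac i\hbar\int_{\bar\triangle}\beta\Bigr\},
\end{gather*}
and the successive vertices $\bar x,\bar x',\bar x''$ of the triangle $\bar\triangle$ are determined by}
\[
x=\alpha\bar x''+(I-\alpha)\bar x,\qquad x'=\alpha\bar x'+(I-\alpha)\bar x,\qquad x''=\alpha\bar x''+(I-\alpha)\bar x'.
\]

\medskip
This is Theorem~3 of~\cite{S18}, where the left side of the last relation is misprinted as $\bar x''$. Associativity of $\star_\alpha$ follows from the injectivity of $\mathcal O_\alpha$.

\medskip
{\large Remark~1.} For Schwartz functions and arbitrary $\alpha$, inserting~\eqref{inv} into~\eqref{star} gives the distributional kernel
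\begin{multline*}
\mK_\alpha=\int\frac{da\,db}{(2\pi\hbar)^6}\;\delta(x'-x+\alpha b)\,\delta(x''-x-(I-\alpha)a)\\
\times e^{\frac i\hbar[a\cdot(p-p')+b\cdot(p-p'')]}\,m\bigl(x-\alpha(a+b);a,b\bigr).
\end{multline*}
The cases $\alpha=0$ and $\alpha=I$ are the two singular kernels listed in~\cite{S18}.

\section{\large The expansion in powers of $\hbar$}

Substitute~\eqref{hat} into~\eqref{star}, with $a=\hbar u$ and $b=\hbar u'$. Parametrize $\triangle(\bar x;a,b)$ by $\bar x+t_1a+t_2b$, where $0<t_2<t_1<1$. We find that the star product takes the plane waves
\begin{equation}
f=e^{i(u\cdot p+v\cdot x)},\qquad g=e^{i(u'\cdot p+v'\cdot x)}
\label{waves}
\end{equation}
in the Fourier expansions of its arguments to $e^{S_\alpha}fg$, where
\begin{multline}
S_\alpha=i\hbar\bigl[v'\cdot(I-\alpha)u-v\cdot\alpha u'\bigr]\\
-i\hbar\int_{0<t_2<t_1<1}dt_1dt_2\;u\cdot\beta\bigl(x+\hbar(t_1I-\alpha)u+\hbar(t_2I-\alpha)u'\bigr)u'.
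\label{S}
\end{multline}
As in~\cite{S18}, the {\it differential form} of $\star_\alpha$ is obtained by expanding $e^{S_\alpha}$ formally in $\hbar$, with $\beta$ held fixed. One then replaces $u,v$ by $-i\partial_p,-i\partial_x$ acting on $f$, and $u',v'$ by the same derivatives acting on $g$.

For $\alpha=tI$, Taylor's formula gives $S_\alpha=\sum_{r\ge1}\hbar^rS^{(r)}$ with
\begin{gather*}
S^{(1)}=i\bigl[(1-t)\,u\cdot v'-t\,v\cdot u'-\tfrac12u\cdot\beta u'\bigr],\\
S^{(r+1)}=-i\sum_{k+l=r}c_{kl}\,(u\cdot\partial_x)^k(u'\cdot\partial_x)^l\,(u\cdot\beta u')\qquad(r\ge1).
\end{gather*}
Here $k!\,l!\,c_{kl}$ is the integral of $(t_1-t)^k(t_2-t)^l$ over $0<t_2<t_1<1$. In particular,
\begin{gather*}
c_{10}=\tfrac13-\tfrac t2,\qquad c_{01}=\tfrac16-\tfrac t2,\\
c_{20}=\tfrac18-\tfrac t3+\tfrac{t^2}4,\qquad
c_{11}=\tfrac12\bigl(\tfrac12-t\bigr)^2,\qquad
c_{02}=\tfrac1{24}-\tfrac t6+\tfrac{t^2}4.
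\end{gather*}
Theorem~4 of~\cite{S18} is then the identity
\[
e^{S_\alpha}=\sum_{k=0}^3\frac{(\hbar S^{(1)})^k}{k!}+\hbar^2S^{(2)}\bigl(1+\hbar S^{(1)}\bigr)+\hbar^3S^{(3)}+O(\hbar^4).
\]
These coefficients are not needed in the next section.

\section{\large Summation of the Kontsevich graphs}

We recall the definition from~\cite[Sec.~2]{K}, with deformation parameter $i\hbar/2$:
\begin{equation}
f\star_Kg=\sum_{N\ge0}\frac{(i\hbar/2)^N}{N!}\sum_{\Gamma\in G_N}W_\Gamma B_\Gamma(f,g).
\label{Kon}
\end{equation}
A graph in $G_N$ has internal vertices $1,\dots,N$ and two external vertices $L,R$. Each internal vertex $k$ emits an ordered pair of edges $e_k^1,e_k^2$, which end at two distinct vertices other than $k$. To form $B_\Gamma(f,g)$, give each edge a coordinate index. Put $f$ at $L$, put $g$ at $R$, and put at $k$ the entry of $\mathcal P$ with the indices of $e_k^1,e_k^2$. Let each edge differentiate the function at its endpoint, then multiply over vertices and sum over indices.

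For the weight, place $L$ at $0$, $R$ at $1$, and the internal vertices in the upper half-plane $H$. An edge from $w$ to $z$ carries the angle $\theta(w,z)=\frac1{2\pi}\arg\frac{z-w}{z-\bar w}$, and
\[
W_\Gamma=\int_{H^N}\bigwedge_{k=1}^Nd\theta_{e_k^1}\wedge d\theta_{e_k^2}.
\]

The angles of edges ending at $L$ and $R$ are
\[
s_0(z)=\theta(z,0)=\frac{\arg z}{\pi},\qquad s_1(z)=\theta(z,1)=\frac{\arg(z-1)}{\pi}.
\]
They specify the base angles of the Euclidean triangle with vertices $0,1,z$. Hence $(s_0,s_1)$ maps $H$ bijectively onto $\{0<s_0<s_1<1\}$. This map preserves orientation, since its Jacobian is $\Im z/(\pi|z||z-1|)^2>0$. In particular, $\int_Hds_0\wedge ds_1=\frac12$.

\medskip
{\bf Lemma~3.} {\it For $z\in H$ and $\nu=0,1$,
\begin{equation}
\int_{w\in H}ds_\nu(w)\wedge d\theta(w,z)=\frac12-s_\nu(z).
\label{wedge}
\end{equation}

Proof.} By translation invariance we may take $\nu=0$. Write $s=s_0(z)$, and let $w$ run from $0$ to $\infty$ along the ray $\arg w=\pi\sigma$, where $\sigma\ne s$. We have
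\[
2\pi\,d\theta=d\arg(w-\bar z)+d\arg(w-z).
\]
Each of these arguments varies monotonically, by less than $\pi$, and tends to $\pi\sigma$ modulo $2\pi$. Their initial values are $\pi(1-s)$ and $\pi(s-1)$. The first therefore increases by $\pi(\sigma+s-1)$. The second increases by $\pi(\sigma-s+1)$ if $\sigma<s$, and by $\pi(\sigma-s-1)$ if $\sigma>s$. Thus $\theta$ increases by $\sigma-1_{\sigma>s}$. Since $(|w|,\sigma)$ are positively oriented coordinates, the integral equals $-\int_0^1(\sigma-1_{\sigma>s})\,d\sigma=\frac12-s$. $\square$

\medskip
The total variation of $\theta$ along each ray is at most $1$. So~\eqref{wedge} converges absolutely, with a bound independent of $z$, and this justifies the iterated integrals below.

\medskip
{\bf Theorem~4.} {\it The differential form of $\star_\alpha$ for $\alpha=\frac12I$ coincides with the Kontsevich product of the Poisson structure~\eqref{P} to all orders in $\hbar$.

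Proof.} A bidifferential operator is determined by its values on the plane waves~\eqref{waves}. It thus suffices to show that $f\star_Kg=e^{S_{I/2}}fg$ for these waves.

Split each index sum according to whether the edge carries $\partial_x$ or $\partial_p$. By~\eqref{P}, there are two kinds of internal vertex. A {\it canonical} vertex is constant and emits one $p$-edge and one $x$-edge. A {\it magnetic} vertex carries $\beta(x)$ and emits two $p$-edges. In a nonzero term, an edge ending at an internal vertex must be an $x$-edge ending at a magnetic vertex. After $L$ and $R$ are deleted, every component is therefore one of the following:
\begin{itemize}
\item[(a)] an isolated canonical vertex;
\item[(b)] a magnetic vertex receiving the $x$-edges of $k\ge0$ canonical vertices.
\end{itemize}

An edge ending at $L$ or $R$ merely supplies a factor $iu$, $iv$, $iu'$, or $iv'$. Hence both $W_\Gamma$ and $B_\Gamma(f,g)/fg$ factor over the components. By the exponential formula for labeled structures, $(f\star_Kg)/fg$ is the exponential of the same sum taken over graphs with one component.

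Interchanging the two edges of a vertex changes the signs of both $W_\Gamma$ and $B_\Gamma$. We may therefore fix their order and give each vertex the factor $i\hbar$ instead of $i\hbar/2$. At a canonical vertex we put the $p$-edge first, which selects the block $-I$ of $\mathcal P$. At a magnetic vertex we put the edge to $L$ first.

Summing over the endpoints of the edges, components of type (a) contribute
\begin{equation}
-i\hbar\int_H(iu\,ds_0+iu'ds_1)\wedge(iv\,ds_0+iv'ds_1)=\frac{i\hbar}2(u\cdot v'-v\cdot u'),
\label{a}
\end{equation}
where the vectors are contracted by the scalar product. The forbidden double edges drop out because $ds_\nu\wedge ds_\nu=0$.

In type (b), let the magnetic vertex lie at $z$. By Lemma~3, each attached canonical vertex acts on $\beta$ as the operator
\[
-i\hbar\int_{w\in H}(iu\,ds_0+iu'ds_1)\wedge d\theta(w,z)\cdot\partial_x=\hbar\,\xi(z)\cdot\partial_x,
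\]
where $\xi=(\frac12-s_0)u+(\frac12-s_1)u'$. The magnetic vertex can take any of $k+1$ labels, which turns $1/(k+1)!$ into $1/k!$. The sum over $k$ is then a Taylor series:
\begin{equation}
i\hbar\int_Hds_0\wedge ds_1\sum_{k\ge0}\frac{(\hbar\,\xi\cdot\partial_x)^k}{k!}\,(iu\cdot\beta\,iu')
=-i\hbar\int_{0<s_0<s_1<1}ds_0\,ds_1\;u\cdot\beta(x+\hbar\xi)u'.
\label{b}
\end{equation}
With $t_1=1-s_0$ and $t_2=1-s_1$, the expressions~\eqref{a} and~\eqref{b} are the two terms of~\eqref{S} for $\alpha=\frac12I$. $\square$

\medskip
{\large Remark~2.} Consider a component of type (b) with $k$ canonical vertices attached to $L$ and $l$ attached to $R$. Counting labelings and edge orders, its coefficient in powers of $i\hbar/2$ is
\[
\frac{2^{k+l+1}}{k!\,l!}\int_{0<s_0<s_1<1}\bigl(\tfrac12-s_0\bigr)^k\bigl(\tfrac12-s_1\bigr)^l\,ds_0\,ds_1.
\]
For $(k,l)=(1,0),(0,1),(2,0),(1,1),(0,2)$ this gives $\frac13,-\frac13,\frac16,0,\frac16$, in agreement with Eq.~(8.6) of~\cite{S18}. The dependence of~\eqref{wedge} on $z$ is essential here. In~\cite{SON} that integral is treated as a constant, so the closed formula proposed there differs from ours for a nonuniform field.

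\section{\large Concluding remarks}

The star product depends on the representation only through the curvature equation~\eqref{curv}. The Wu--Yang and Emch--Jadczyk connections both satisfy it, so one composition of integral operators yields the equality of their products and the kernel for every ordering. Charge quantization enters only through the existence of the bundle. Theorem~4 is an identity of formal power series and needs no bundle. Its proof uses only the block form of $\mathcal P$, and so it applies to any smooth magnetic field on an open subset of $\oR^d$.

\end{document}
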